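\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dep}{\operatorname{dep}}

\title{Minimum degree and the harmonic sum of cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s(G)$ be the sum of the reciprocals of the distinct cycle lengths of a graph $G$. Erd\H{o}s conjectured that $K_{k,n-k}$ minimises $s(G)$ over $n$-vertex graphs with at least $k(n-k)$ edges, and Milojevi\'c, Montgomery, Pokrovskiy and Sudakov recently proved this for large $k$.

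We show, for large $k$, that minimum degree $k$ already forces the same bound, although it guarantees only about half as many edges. More strongly, every graph $G$ with $\delta(G)\geq k$ either contains cycles of all the lengths $4,6,\dots,2k$, or satisfies $s(G)\geq s(K_{k+1})$, which is about twice the conjectured minimum. We also determine, up to an additive $o(1)$, the minimum of $s(G)$ over graphs with minimum degree at least $k$ and no $4$-cycle.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $G$, let $\cC(G)$ be the set of lengths of its cycles. Large degrees do not force any particular length into $\cC(G)$, as the girth may be large too, but they do force $\cC(G)$ to be large in several senses. The one studied here is due to Erd\H{o}s and Hajnal~\cite{EH}, who asked about
\[
s(G):=\sum_{\ell\in\cC(G)}\frac1\ell .
\]
Gy\'arf\'as, Koml\'os and Szemer\'edi~\cite{GKS} proved that $s(G)\geq c\log k$ whenever $G$ has minimum degree at least $k$, and Liu and Montgomery~\cite{LM} showed that one can take $c=1/2-o(1)$. No larger constant is possible, because $\cC(K_{k,m})=\{4,6,\dots,2k\}$ for all $m\geq k$. Erd\H{o}s expected these graphs to be exactly extremal.

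\begin{conjecture}[Erd\H{o}s~\cite{E81}]\label{conj}
If $n\geq 2k$ and $G$ has $n$ vertices and at least $k(n-k)$ edges, then $s(G)\geq\sum_{\ell=2}^k\frac1{2\ell}$.
\end{conjecture}

Milojevi\'c, Montgomery, Pokrovskiy and Sudakov~\cite{MMPS} proved Conjecture~\ref{conj} for large $k$. They needed only $e(G)>(k-1)(n-k+1)$, and showed that $K_{k,n-k}$ is the only extremal graph with at least $k(n-k)$ edges.

Their theorem leaves two natural questions. First, it does not give the exact bound in the minimum degree setting of~\cite{GKS}: a large $k$-regular graph meets its hypothesis only with about $k/2$ in place of $k$. Second, it does not say whether a graph can miss one of the lengths $4,6,\dots,2k$, make up for it with other lengths, and still come close to the minimum. We answer both.

\begin{theorem}\label{thm:main}
Let $k$ be sufficiently large, and let $G$ be a graph with $\delta(G)\geq k$. Then
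\begin{equation}\label{eq:dichotomy}
\{4,6,\dots,2k\}\subseteq\cC(G)\qquad\text{or}\qquad s(G)\geq\sum_{\ell=3}^{k+1}\frac1\ell .
\end{equation}
In particular, $s(G)\geq\sum_{\ell=2}^k\frac1{2\ell}$, with equality if and only if $\cC(G)=\{4,6,\dots,2k\}$.
\end{theorem}

The graphs $K_{k-1,m}$ show that the degree condition cannot be lowered, and $K_{k+1}$ shows that the sum in \eqref{eq:dichotomy} cannot be increased. This sum is $\log k+O(1)$, whereas the minimum is $\frac12\log k+O(1)$. Thus, losing even the single length $2k$ essentially doubles the least possible value of $s(G)$.

Deleting vertices of small degree turns Theorem~\ref{thm:main} into the following strengthening of the main theorem of~\cite{MMPS}.

\begin{corollary}\label{cor:edges}
Let $k$ be sufficiently large, and let $G$ have $n\geq2k$ vertices and more than $(k-1)(n-k+1)$ edges. Then \eqref{eq:dichotomy} holds. If $e(G)\geq k(n-k)$ and $s(G)=\sum_{\ell=2}^k\frac1{2\ell}$, then $G$ is a copy of $K_{k,n-k}$.
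\end{corollary}

Because both alternatives in \eqref{eq:dichotomy} are exact, they also solve the extremal problem for many other weights, including $f(\ell)=\ell^{-\alpha}$ for every $\alpha\leq1$.

\begin{corollary}\label{cor:weights}
Let $k$ be sufficiently large. For every $f:\mathbb N\to[0,\infty)$ such that $\ell f(\ell)$ is non-decreasing, the minimum of $\sum_{\ell\in\cC(G)}f(\ell)$ over graphs with $\delta(G)\geq k$ is attained by $K_{k,k}$ or by $K_{k+1}$.
\end{corollary}

We deduce Theorem~\ref{thm:main} from a result on the cost of one missing length. Here $\gamma$ is Euler's constant.

\begin{theorem}\label{thm:missing}
Let $2\leq j\leq k$, and let $G$ be a graph with $\delta(G)\geq k$, $2j\notin\cC(G)$ and $\{3,4,\dots,k+1\}\not\subseteq\cC(G)$. Then the following hold as $k\to\infty$.
\begin{itemize}
\item[\textbf{\textup{a)}}] If $j=2$, then $s(G)\geq\log k+\frac\gamma2-\frac34-o(1)$.
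\item[\textbf{\textup{b)}}] If $j\geq3$, then $s(G)\geq\left(\frac12-o(1)\right)\min\{j,\log k\}\log k$.
\end{itemize}
\end{theorem}

Part \textbf{a)} is sharp, including its constant term. Indeed, take a prime $p\geq k$ with $p=(1+o(1))k$. The incidence graph of a projective plane of order $p$ has only even cycle lengths, all between $6$ and $2(p^2+p+1)$, so its harmonic sum is at most $\log k+\frac\gamma2-\frac34+o(1)$. In the same way, generalised quadrangles and hexagons show that \textbf{b)} is asymptotically sharp for $j=3$ and $j=5$.

The closest earlier result on a missing length is due to Liu, Yu and Zeng~\cite[Corollary~2.13]{LYZ}. For $d\geq Cj$, with $C$ a large constant, they show that the least harmonic sum of even cycle lengths in a $C_{2j}$-free graph of average degree at least $d$ is $\Theta(j\log d)$. In that range their bound is better than \textbf{b)} once $j$ is much larger than $\log k$. For Theorem~\ref{thm:main}, however, we need $j$ to go all the way up to the minimum degree, and we need control of the additive constant when $j=2$.

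Our results do not settle Conjecture~\ref{conj} for small $k$, and we have not computed how large $k$ must be. Some lower bound on $k$ is necessary in Theorem~\ref{thm:main}: long cycles violate both of its conclusions for $k=2$, and the Heawood graph violates \eqref{eq:dichotomy} for $k=3$.

The proof borrows ideas from \cite{LM,MMPS}, as indicated below, but it uses none of their results. It relies only on the classical theorems in Section~\ref{sec:known}.

\medskip\noindent\textbf{Notation.}
We write $|G|$ for the number of vertices of $G$, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. A vertex is \emph{full} in a graph if its degree there is at least $k$. A \emph{linear forest} is a union of vertex-disjoint paths, which may be single vertices. A \emph{cherry} is a path with three vertices, namely a \emph{centre} and two \emph{leaves}. In a rooted forest, each vertex counts as its own ancestor and descendant. Logarithms are natural, $k$ is always large, and
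\[
\lambda:=\lceil\log k\rceil .
\]
Asymptotic notation refers to $k\to\infty$ and is uniform in all other parameters.

\medskip\noindent\textbf{Paper organisation.}
Section~\ref{sec:outline} contains a sketch and our tools. In Section~\ref{sec:extremal} we pass to a small expander in which almost every vertex is full. In Section~\ref{sec:closing} we turn linear forests in this expander into cycles of prescribed lengths, and in Section~\ref{sec:forests} we study how large these forests are. The results above are proved in Section~\ref{sec:final}.

\section{Proof outline and preliminaries}\label{sec:outline}

\subsection{Sketch of the proof}

Passing to an expander in the usual way preserves the average degree but may halve the minimum degree. We preserve the proportion of full vertices instead. Choose a subgraph $H$ that maximises this proportion plus a small bonus for having few vertices. As in the work of Koml\'os and Szemer\'edi~\cite{KS}, maximality makes $H$ an expander.

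The key point is that $H$ is also small, unless $s(G)$ is large. Cut a breadth-first search tree of $H$ into thin slabs. A path through many subtrees of one slab would give too many cycle lengths. If there is no such path, then the slabs have small separators, and one of the resulting pieces is a better choice than $H$. Closing a long path through a shallow tree is an old idea (see \cite{BS,GKS,FK}); here we use it to bound $\log|H|$ by a power of $\log k$.

The degrees in $H$ are now far larger than its diameter. This lets us set aside many disjoint shallow trees, each adjacent to almost every vertex. Using these trees, and even cycles as adjusters in the manner of~\cite{LM}, a linear forest with $t$ vertices and few paths gives every even cycle length between $\lambda^{30}$ and $t$.

If a short even length is missing, then there is a very large linear forest, and $s(G)$ is large. If a longer even length, at most $2k$, is missing, then there is no such forest with $2k$ vertices. In that case $H$ is close to a complete bipartite graph or contains an almost complete graph on about $k$ vertices. The exact degrees of the full vertices then supply cherries with which to reach the last few lengths, much as in \cite[Section~6.1]{MMPS}.

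\subsection{Results on cycle lengths}\label{sec:known}

\begin{theorem}[Bondy and Simonovits~\cite{BS}]\label{thm:BS}
For $j\geq2$, an $n$-vertex graph with no $2j$-cycle has at most $100jn^{1+1/j}$ edges.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EG}]\label{thm:EG}
Let $t\geq2$. An $n$-vertex graph with no path of length $t$ has at most $(t-1)n/2$ edges, and one with no cycle longer than $t$ has at most $t(n-1)/2$ edges.
\end{theorem}

\begin{theorem}[Dirac~\cite{Dirac}, Ore~\cite{Ore}]\label{thm:Dirac}
Let $\Gamma$ have $n\geq3$ vertices. If $\Gamma$ is $2$-connected, then it has a cycle of length at least $\min\{n,2\delta(\Gamma)\}$. If $\delta(\Gamma)\geq(n+1)/2$, then any two vertices of $\Gamma$ are the ends of a Hamilton path.
\end{theorem}

\begin{theorem}\label{thm:pancyclic}
Let $\Gamma$ be a non-bipartite graph with $n\geq10$ vertices. If $e(\Gamma)>(n-1)^2/4+1$ or $\delta(\Gamma)>2n/5$, then $\cC(\Gamma)$ contains every integer from $3$ to $\max\cC(\Gamma)$.
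\end{theorem}

The first case of Theorem~\ref{thm:pancyclic} is due to Brandt~\cite{Brandt}. In the second, $\Gamma$ has a triangle by the theorem of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}, and Brandt, Faudree and Goddard~\cite{BFG} proved that a non-bipartite graph with minimum degree at least $(n+2)/3$ has every length between its girth and its circumference.

\subsection{Two lemmas on paths}

The first lemma is a standard consequence of Theorem~\ref{thm:BS} (compare~\cite{SV}).

\begin{lemma}\label{lem:longpath}
A graph with average degree at least $d$ and no $2j$-cycle has a path with at least $\frac12(d/(800j))^j$ vertices.
\end{lemma}
\begin{proof}
Let a longest path have $t$ vertices, and take a subgraph $\Gamma$ with $\delta(\Gamma)\geq d/2$. If $|\Gamma|>2t$, run depth-first search in $\Gamma$ until exactly $t$ vertices are finished. The active vertices form a path, and every neighbour of a finished vertex is finished or active. So at most $2t$ vertices span at least $td/4$ edges. Whatever the size of $\Gamma$, we thus have a subgraph with $x\leq2t$ vertices and at least $dx/8$ edges. By Theorem~\ref{thm:BS}, $x\geq(d/(800j))^j$.
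\end{proof}

The second lemma and its proof are adapted from \cite[Section~2.4]{MMPS}.

\begin{definition}
Disjoint vertex sets $A,B$ form a \emph{dense pair} if $0.9k\leq|A|\leq1.2k$, $|B|\geq0.9k$, and each vertex in either set is adjacent to at least $9/10$ of the other set.
\end{definition}

\begin{lemma}\label{lem:dense}
Let $(A,B)$ be a dense pair in a graph $H$, let $|X|\leq k/100$, and let $x\in A\setminus X$ and $y\in B\setminus X$. If $2\leq\ell\leq\min\{|A\setminus X|,|B\setminus X|\}$, then $H[A,B]-X$ has an $x,y$-path with $2\ell$ vertices.
\end{lemma}
\begin{proof}
Choose distinct $a_1,\dots,a_\ell\in A\setminus X$ with $a_1=x$ and $a_\ell$ adjacent to $y$. Let $B'=B\setminus(X\cup\{y\})$, so $|B'|\geq\ell-1$. It suffices to give the $\ell-1$ pairs $\{a_i,a_{i+1}\}$ distinct common neighbours in $B'$. Each pair has at least $0.7k$ common neighbours in $B'$, so Hall's condition holds for sets of at most $0.7k$ pairs. Each vertex of $B'$ is a common neighbour of all but at most $0.24k$ pairs, so it holds for larger sets too.
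\end{proof}

\section{Properties of an extremal subgraph}\label{sec:extremal}

Throughout Sections~\ref{sec:extremal}--\ref{sec:forests}, we fix a graph $G$ with
\begin{equation}\label{eq:standing}
\delta(G)\geq k\qquad\text{and}\qquad s(G)\leq\lambda^2 .
\end{equation}
For a non-empty graph $\Gamma$, let $\varphi(\Gamma)$ be the proportion of its vertices that are full in $\Gamma$. Let
\[
g(x):=\frac1{\log\log(x+k)} .
\]
Fix a non-empty subgraph $H\subseteq G$ maximising $\varphi(H)+g(|H|)$, and put $n=|H|$ and $\varphi=\varphi(H)$. From now on, `full' means full in $H$ unless we say otherwise. Every non-empty $H'\subseteq G$ satisfies
\begin{equation}\label{eq:max}
\varphi(H')\leq\varphi-\big(g(|H'|)-g(n)\big).
\end{equation}
Taking $H'=G$ gives $\varphi\geq1-g(0)$. Hence all but $o(n)$ vertices of $H$ are full, and in particular $n>k$.

\subsection{The extremal subgraph expands}

\begin{lemma}\label{lem:expand}
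Every $X\subseteq V(H)$ with $|X|\leq n/2$ satisfies $|N_H(X)|\geq|X|/\log^2n$. Consequently, $H$ is connected and has diameter at most $\log^4n$.
\end{lemma}
\begin{proof}
Suppose that $N=N_H(X)$ has fewer than $|X|/\log^2n$ vertices. Then $|X\cup N|\leq2n/3$. As $n>k$, we have $n+k\geq\frac65(\frac{2n}3+k)$, and so
\[
\Delta:=g(|X\cup N|)-g(n)\geq g(2n/3)-g(n)\geq\frac{\log(6/5)}{\log(2n)(\log\log(2n))^2}>\frac2{\log^2n}.
\]
Each full vertex of $H$ lies in $N$, or is full in $H[X\cup N]$, or is full in $H-X$. By \eqref{eq:max},
\[
\varphi n\leq|N|+(\varphi-\Delta)(|X|+|N|)+\varphi(n-|X|).
\]
Thus $\Delta|X|\leq2|N|$, a contradiction. It follows that every ball of radius $\lceil2\log^3n\rceil$ has more than $n/2$ vertices, which gives the bound on the diameter.
\end{proof}

\subsection{The extremal subgraph is quite small}

\begin{lemma}\label{lem:small}
We have $n\leq\exp(\lambda^3)$.
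\end{lemma}
\begin{proof}
Suppose not. Then $k=n^{o(1)}$ and, by \eqref{eq:standing}, $s(G)\leq(\log n)^{2/3}$. Let $h=\lceil(\log\log n)^3\rceil$ and $D=\log^4n$. Take a breadth-first search tree $\cT$ of $H$, and write $\dep(v)\leq D$ for the depth of $v$ in $\cT$.

By averaging, there is a residue $\rho$ such that at most $2n/h$ vertices have depth congruent to $\rho-1$ or $\rho$ modulo $h$. Form $H_0$ from $H$ by deleting all edges between depths $i-1$ and $i$, for every $i\equiv\rho\pmod h$. Then at least $(\varphi-2/h)n$ vertices are full in $H_0$, and each component of $H_0$ lies within $h$ consecutive depths.

Let $\cF=\cT\cap H_0$, with each component rooted at its vertex of least depth. Call a vertex \emph{heavy} if it has more than $n^{1/4}$ descendants in $\cF$. Each vertex has at most $h$ ancestors in $\cF$, so there are at most $hn^{3/4}$ heavy vertices. Call the components left when the heavy vertices are deleted from $\cF$ \emph{twigs}. A twig consists of the descendants of its root, so it has at most $n^{1/4}$ vertices. Let $Q$ be the graph whose vertices are the twigs, two being adjacent if an edge of $H_0$ joins them. Let $M=\lceil n^{1/8}\rceil$.

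\begin{claim}\label{claim:nopath}
$Q$ has no path with $M$ vertices.
\end{claim}
\begin{proof}
Suppose that $B_1\dots B_M$ is such a path. There is then a path $P$ in $H_0$ that visits these twigs in order, meets each in a path of $\cF$, and has no other vertices. Let $u_i$ be the vertex of least depth in $P\cap B_i$, and let $p_i$ be its position along $P$. Then $1\leq p_{i+1}-p_i\leq2h-1$, and the depths of the $u_i$ differ by at most $h-1$.

No proper ancestor of $u_i$ in $\cT$ lies on $P$. Indeed, those in $B_i$ are excluded by the choice of $u_i$. Each of the others is heavy or lies above the $h$ consecutive depths that contain $P$.

Let $z$ be the deepest common ancestor in $\cT$ of $u_1,\dots,u_M$. It is a proper ancestor of each $u_i$, and for some $i$ the vertices $u_i$ and $u_{i+1}$ lie below different children of $z$. By reversing $P$, we may assume that $i\leq M/2$. For each $r\geq i+2$, choose $i'\in\{i,i+1\}$ so that $u_{i'}$ and $u_r$ lie below different children of $z$. The $u_{i'},u_r$-paths in $P$ and in $\cT$ then form a cycle, of length
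\[
c_r=p_r-p_{i'}+\dep(u_r)+\dep(u_{i'})-2\dep(z)\leq2h(r-i+D).
\]
As $r$ varies, $c_r-p_r$ takes at most $4h$ values. The $p_r$ are distinct, so each length arises from at most $4h$ indices $r$. Therefore
\[
s(G)\geq\frac1{4h}\sum_{t=2}^{\lfloor M/2\rfloor}\frac1{2h(t+D)}\geq\frac{\log n}{100h^2}>(\log n)^{2/3},
\]
a contradiction.
\end{proof}

Take a depth-first search forest of $Q$. By Claim~\ref{claim:nopath}, each twig has fewer than $M$ ancestors in it, so at most $Mn^{1/2}$ twigs have more than $n^{1/2}$ descendants. Let $U\subseteq V(H)$ consist of the vertices of these twigs and the heavy vertices. Then $|U|\leq3n^{7/8}$. Every edge of $Q$ joins a twig to one of its ancestors, so each component of $H_0-U$ consists of at most $n^{1/2}$ twigs, and has at most $n^{3/4}$ vertices.

Group these components into sets of size between $n^{0.9}$ and $3n^{0.9}$. In one of these sets, say $X$, the proportion of vertices that are full in $H_0$ is at least $\varphi-2/h-|U|/n$. These vertices are also full in $H'=H[X\cup U]$, so
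\[
\varphi(H')\geq\varphi-\frac2h-\frac{|U|}n-\frac{|U|}{|X|}\geq\varphi-\frac3h .
\]
However, $|H'|+k\leq n^{0.95}$, and hence
\[
g(|H'|)-g(n)\geq\frac1{\log\log n+\log0.95}-\frac1{\log\log n}\geq\frac1{20(\log\log n)^2}>\frac3h .
\]
This contradicts \eqref{eq:max}.
\end{proof}

\section{From linear forests to cycles}\label{sec:closing}

In this section, let $m=\lambda^{13}$, $a=\lambda^{15}$ and $q=2a$.

\subsection{Disjoint trees adjacent to most vertices}

We need to reserve trees without using up many edges. As $H$ may have vertices of very large degree, it is not enough for the trees to be small, and we control a suitable weight as well.

\begin{lemma}\label{lem:trees}
There are disjoint sets $Z,T_1,\dots,T_q\subseteq V(H)$ with the following properties.
\begin{itemize}
\item[\textbf{\textup{i)}}] Each $H[T_i]$ has a rooted spanning tree of depth at most $m$.
\item[\textbf{\textup{ii)}}] Every vertex of $Z$ has a neighbour in every $T_i$.
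\item[\textbf{\textup{iii)}}] All but $o(n)$ vertices of $H$ lie in $Z$ and have at least $(1-o(1))k$ neighbours in $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
From each full vertex, draw arcs to exactly $k$ of its neighbours. Let $w(X)$ be the number of arcs whose head is in $X$, so that $w(V(H))\leq kn$. We choose $T_1,\dots,T_q$ in turn so that
\begin{equation}\label{eq:Ti}
|T_i|\leq nk^{-0.4}\qquad\text{and}\qquad w(T_i)\leq nk^{0.7}.
\end{equation}
At step $i$, let $R=T_1\cup\dots\cup T_{i-1}$ and $U=R\cup\{u:w(\{u\})>k^{1.1}\}$. Then $|U|\leq2nk^{-0.1}$. Put $x_0=nk^{-0.09}$ and $r=4\lambda^9$.

We first find a large ball in $H-U$. By Lemmas~\ref{lem:expand} and~\ref{lem:small}, every $X\subseteq V(H)\setminus U$ with $x_0\leq|X|\leq n/2$ has at least $|X|/\lambda^6-|U|\geq|X|/(2\lambda^6)$ neighbours in $H-U$. So the ball of radius $r$ in $H-U$ around any set of at least $x_0$ vertices has more than $n/2$ vertices.

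Suppose that the ball of radius $t$ around a set $X$ has more than $n/2$ vertices, and split $X$ into two halves. Around one half, the ball of radius $t$ has more than $n/4\geq x_0$ vertices, so the ball of radius $t+r$ has more than $n/2$ vertices. Starting from $V(H)\setminus U$ and halving at most $2\lambda^3$ times, we reach a vertex $z$ whose ball of radius $2\lambda^3r$ has more than $n/2$ vertices. Any set of at least $x_0$ vertices of $H-U$ is within distance $r$ of this ball. Hence the ball $S_i$ of radius $m-1$ around $z$ in $H-U$ satisfies
\[
|V(H)\setminus S_i|\leq x_0+|U|\leq2x_0 .
\]

Let $S_i^+=(S_i\cup N_H(S_i))\setminus R$, and let $Y_i$ be the set of vertices with fewer than $k/2$ neighbours in $S_i^+$. For each $u\in S_i^+$, fix a $z,u$-path of length at most $m$ whose vertices other than $u$ lie in $S_i$. Select each $u\in S_i^+$ independently with probability $p=k^{-1/2}$, and let $T_i$ consist of $z$ and the vertices on the paths to the selected vertices. Then $T_i$ avoids $R$ and satisfies \textbf{i)}. Moreover,
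\[
\mathbb E|T_i|\leq1+mpn\qquad\text{and}\qquad\mathbb E\,w(T_i)\leq pkn+(1+mpn)k^{1.1}.
\]
Let $Y_i'$ be the set of vertices outside $Y_i$ with no neighbour in $T_i$. Each vertex lies in $Y_i'$ with probability at most $e^{-pk/2}$. By Markov's inequality, some outcome satisfies \eqref{eq:Ti}, $|Y_i'|\leq n/k$ and $w(Y_i')\leq n$. Fix such an outcome.

If a full vertex of $S_i$ lies in $Y_i$, then it sends more than $k/2$ arcs into $R$. There are at most $2w(R)/k\leq x_0$ such vertices, so $Y_i$ contains at most $3x_0$ full vertices.

After all $q$ steps, let $Y=\bigcup_iY_i$. As $qx_0=o(n)$ and only $o(n)$ vertices are not full, $|Y|=o(n)$. Each $u\in Y_i$ receives fewer than $k/2$ arcs from $S_i$, and at most $2qx_0k$ arcs start in $\bigcup_i(V(H)\setminus S_i)$. Thus $w(Y)\leq k|Y|/2+2qx_0k=o(kn)$.

Let $Z=V(H)\setminus\bigcup_i(T_i\cup Y_i\cup Y_i')$, so that \textbf{ii)} holds. The complement of $Z$ has $o(n)$ vertices and receives $o(kn)$ arcs. Hence all but $o(n)$ full vertices lie in $Z$ and send only $o(k)$ arcs out of $Z$, which gives \textbf{iii)}.
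\end{proof}

\subsection{Closing a linear forest}

Call a linear forest \emph{linkable} if it has at most $3\lambda$ paths.

\begin{lemma}\label{lem:closing}
There is an induced subgraph $F\subseteq H$ with the following properties.
\begin{itemize}
\item[\textbf{\textup{i)}}] All but $o(n)$ vertices of $H$ lie in $F$ and have degree at least $(1-o(1))k$ in $F$.
\item[\textbf{\textup{ii)}}] If $F$ contains a linkable forest with $t$ vertices, then $\cC(H)$ contains every even integer in $[\lambda^{30},t]$. If moreover $F$ is not bipartite, then $\cC(H)$ contains every integer in this interval.
\end{itemize}
\end{lemma}
\begin{proof}
Take the sets and rooted trees from Lemma~\ref{lem:trees}. For each $v\in Z$ and $i\leq q$, fix a neighbour of $v$ in $T_i$, and let $\chi_i(v)$ be the parity of its depth. For distinct $x,y\in Z$, joining their fixed neighbours through the tree on $T_i$ gives an $x,y$-path, which we call a \emph{link through $T_i$}. Its length is between $2$ and $2m+2$, and has the parity of $\chi_i(x)+\chi_i(y)$.

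A \emph{switch} consists of distinct $x,y\in Z$ and two $x,y$-paths whose lengths have different parities, each of which is an edge or a link. If there is no switch, then every edge or link between vertices $x,y\in Z$ has the parity of $\chi_1(x)+\chi_1(y)$. In this case $H[Z]$ is bipartite, and every cycle made of links and edges of $H[Z]$ is even. If there is a switch, fix one, and relabel so that it meets no tree other than $T_{q-1}$ and $T_q$.

After deleting any $\lambda^{20}$ vertices, $H[Z]$ still has at least $kn/4$ edges. As $n^{1/\lambda^3}\leq e$, Theorem~\ref{thm:BS} lets us greedily find $a$ disjoint cycles of length $2\lambda^3$ in $H[Z]$, avoiding the ends of the switch. Let $F$ be obtained from $H[Z]$ by deleting the vertices of these cycles and the ends of the switch. Then \textbf{i)} holds.

On each of the $a$ cycles, choose two vertices that split it into arcs of lengths $\lambda^3-1$ and $\lambda^3+1$. Use these vertices to join the cycles in a chain, by links through $T_1,\dots,T_{a-1}$. The two ends of the chain lie in $Z$, and are joined within the chain by paths of lengths $b,b+2,\dots,b+2a$, for some $b\leq a(\lambda^3+2m+2)\leq3\lambda^{28}$.

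Now let $L\subseteq F$ be a linkable forest with $t$ vertices, and let $\lambda^{30}\leq\ell\leq t$. Delete ends of paths from $L$ until exactly $\ell-b-2a$ vertices remain. Join the chain, the paths of $L$, and the switch if there is one, in cyclic order. For this, use at most $3\lambda+2$ links, through distinct trees among $T_a,\dots,T_{q-2}$. Since $(3\lambda+3)(2m+2)\leq2a$, taking the shortest route through the chain and either route through the switch gives a cycle with length in $[\ell-2a,\ell]$.

If there is a switch, choose its route so that this length has the parity of $\ell$. If there is none, then the length is even, $F$ is bipartite, and we need only consider even $\ell$. In both cases, a suitable route through the chain makes the length exactly $\ell$.
\end{proof}

\section{The size of a linkable forest}\label{sec:forests}

Fix a subgraph $F$ as in Lemma~\ref{lem:closing}.

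\subsection{The case with no 4-cycle}

\begin{lemma}\label{lem:C4}
If $F$ is bipartite and has no $4$-cycle, then it contains a linkable forest with at least $(2-o(1))k^2$ vertices.
\end{lemma}
\begin{proof}
Let $\sigma=\lambda k$. By the Cauchy--Schwarz inequality, $\sigma$ sets of size $d$, any two of which share at most one element, have a union of size at least $\sigma d^2/(\sigma+d-1)$. As $F$ has no $4$-cycle, this gives the following.
\begin{itemize}
\item[$(*)$] If $\sigma$ vertices each have at least $(1-o(1))k$ neighbours in a set $W\subseteq V(F)$, then $|W|\geq(1-o(1))k^2$.
\end{itemize}
By Theorem~\ref{thm:BS}, $n=\Omega(k^2)$, so $\sigma=o(n)$. The larger class of $F$ therefore contains $\sigma$ vertices of degree at least $(1-o(1))k$. Applying $(*)$ to the smaller class gives $|F|\geq(2-o(1))k^2$.

Greedily choose disjoint paths in $F$, each with $\lceil k^2/\lambda\rceil$ vertices. If we find $2\lambda$ of them, we are done. Otherwise, let $L$ be the union of a maximal collection. By Lemma~\ref{lem:longpath}, $F-V(L)$ has average degree $O(k/\sqrt\lambda)=o(k)$. So all but $o(n)$ vertices of $F-V(L)$ have at least $(1-o(1))k$ neighbours in $L$.

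If there are fewer than $2\sigma$ such vertices, then $|L|\geq(1-o(1))|F|$, as required. Otherwise, $\sigma$ of them lie in the same class of $F$. By $(*)$, $L$ contains at least $(1-o(1))k^2$ vertices of the other class. Each path of $L$ alternates between the classes, so $|L|\geq(2-o(1))k^2$.
\end{proof}

\subsection{Finding a dense pair}

\begin{lemma}\label{lem:structure}
Suppose that $n\geq2.1k$ and that every linkable forest in $F$ has fewer than $2k$ vertices. Then $H$ has a dense pair $(A,B)$ such that $|A|=(1+o(1))k$, $|B|\geq n/2$, every vertex of $B$ is full, and $|V(H)\setminus(A\cup B)|=o(n)$.
\end{lemma}
\begin{proof}
Let $\theta=\lceil k/\lambda\rceil$, and write $c(L)$ for the number of paths in a linear forest $L$. Choose a linkable forest $L\subseteq F$ maximising $|L|-\theta c(L)$. Comparison with the empty forest gives $c(L)\leq|L|/\theta<2\lambda$, so $L$ would remain linkable with one more path.

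Let $O=V(F)\setminus V(L)$, so $|O|\geq n/22$. By maximality, $F[O]$ has no path with $\theta+1$ vertices, so it has at most $\theta n=o(kn)$ edges by Theorem~\ref{thm:EG}. Hence there is a set $O'\subseteq O$ of at least $k/12$ vertices, each with at least $(1-o(1))k$ neighbours in $L$.

Call $x\in V(L)$ \emph{free} if it has two neighbours in the forest $L$, and these have at least $\theta+1$ common neighbours in $O$. We first show that there are at least $(1-o(1))k$ free vertices. Let $u\in O'$ have $d$ neighbours in $V(L)$. No two of them are consecutive in $L$, or we could insert $u$ between them. Thus there are at least $d-2\lambda$ gaps between successive neighbours of $u$ along the paths of $L$. These gaps are non-empty and contain at most $2k-d$ vertices in total. As $d\geq(1-o(1))k$, at least $(1-o(1))k$ gaps consist of a single vertex.

There are therefore at least $(1-o(1))k|O'|$ pairs $(u,x)$ in which $u\in O'$ is adjacent to both $L$-neighbours of $x$. The vertices $x$ that are not free account for at most $2k\theta=o(k|O'|)$ of these pairs. So there are indeed at least $(1-o(1))k$ free vertices.

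Next, no two free vertices are consecutive in $L$. Suppose that $vxyz$ is a subpath of $L$ with $x$ and $y$ free. Choose distinct $u,u'\in O$ with $u$ adjacent to $v,y$ and $u'$ adjacent to $x,z$. Replacing $vxyz$ by $vuyxu'z$ contradicts maximality. (The same exchange is used in \cite[Section~5.2]{MMPS}.)

Let $A_0$ be the set of vertices of $L$ that are not free, so $|A_0|\leq(1+o(1))k$. Suppose that $F-A_0$ has a path $P$ with $\theta+1$ vertices. For each free vertex $x$ on $P$, replace $x$ in $L$ by a common neighbour in $O\setminus V(P)$ of its two $L$-neighbours. These replacements can be chosen distinct, because $P$ has only $\theta+1$ vertices in all. Adding $P$ to the resulting forest increases $|L|-\theta c(L)$ by one, a contradiction. Hence $e(F-A_0)\leq\theta n=o(kn)$.

It follows that all but $o(n)$ vertices of $H-A_0$ are full and have at least $(1-o(1))k$ neighbours in $A_0$. Let $B$ be the set of these vertices. Then $|B|\geq n/2$ and $|A_0|=(1+o(1))k$, and each vertex of $B$ has only $o(k)$ non-neighbours in $A_0$. So all but $o(k)$ vertices of $A_0$ are adjacent to at least $9/10$ of $B$, and we take these as $A$.
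\end{proof}

\subsection{Reaching the last few lengths}

The exact degree condition enters through the following observation.

\begin{lemma}\label{lem:cherries}
Let $c\geq1$ and $S\subseteq K\subseteq V(H)$. Suppose that every vertex of $S$ is full and has at most $k-c$ neighbours in $K$, and that $|N_H(S)\setminus K|<|S|-2c$. Then there are $c$ disjoint cherries with leaves in $S$ and centres outside $K$.
\end{lemma}
\begin{proof}
Suppose that a maximal family of such cherries has fewer than $c$ members. Each vertex of $S$ that is not a leaf has at least $c$ neighbours outside $K$, so it has one that is not a centre. By maximality these neighbours are distinct, so $|N_H(S)\setminus K|\geq|S|-2c$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:exact}
If every linkable forest in $F$ has fewer than $2k$ vertices, then $\cC(H)$ contains $\{4,6,\dots,2k\}$ or $\{3,4,\dots,k+1\}$.
\end{lemma}
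\begin{proof}
Let $J$ be the subgraph of $H$ induced by the full vertices. If $n<2.1k$, then $J$ omits only $o(k)$ vertices, so $\delta(J)\geq(1-o(1))k>2|J|/5$. We consider two cases.

\medskip\noindent\textbf{Case I: $n\geq2.1k$, or $J$ is bipartite.}
There is a dense pair $(A,B)$ in $H$ such that
\begin{itemize}
\item $|A|,|B|\geq(1-o(1))k$ and $|V(H)\setminus(A\cup B)|=o(|B|)$, and
\item every vertex of $B$ is full and, if $|B|<k$, so is every vertex of $A$.
\end{itemize}
For $n\geq2.1k$, this is Lemma~\ref{lem:structure}. For $n<2.1k$, take the two classes of $J$, whose sizes lie between $(1-o(1))k$ and $(1.1+o(1))k$.

Applying Lemma~\ref{lem:dense} to the ends of an edge gives every even cycle length from $4$ to $2\min\{|A|,|B|\}$. Suppose that an edge $xy$ of $H[A,B]$ lies in a triangle $xyv$. Then Lemma~\ref{lem:dense} with $X=\{v\}$ also gives every odd length from $5$ to $2\min\{|A|,|B|\}-1$, and so $\{3,\dots,k+1\}\subseteq\cC(H)$. We may therefore assume that no edge of $H[A,B]$ lies in a triangle. In particular, $A$ and $B$ are independent sets, as any two vertices in one of them have a common neighbour in the other.

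If $|A|<k$, apply Lemma~\ref{lem:cherries} with $S=B$, $K=A\cup B$ and $c=k-|A|$. This gives $k-|A|$ disjoint cherries with leaves in $B$. Let $Y$ be their set of centres, with $Y=\emptyset$ if $|A|\geq k$.

If a vertex of $A$ is adjacent to a centre in $Y$, then it is adjacent to neither leaf of that cherry, since this would create a triangle. Hence every vertex of $A$ has at most $|B|$ neighbours in $A\cup B\cup Y$. If $|B|<k$, we may thus apply Lemma~\ref{lem:cherries} with $S=A$, $K=A\cup B\cup Y$ and $c=k-|B|$. This gives $k-|B|$ further disjoint cherries, with leaves in $A$. Let $Y'$ be their set of centres, with $Y'=\emptyset$ if $|B|\geq k$.

The sets $A\cup Y$ and $B\cup Y'$ each have at least $k$ vertices, and there are $o(k)$ cherries. Any two vertices of $A\cup B$ are joined in $H[A,B]$ by a path of length $2$ or $3$ avoiding any given $o(k)$ other vertices. So we can greedily build a path $R$ from some $x\in A$ to some $y\in B$ that contains all the cherries, alternates between $A\cup Y$ and $B\cup Y'$, and has $2r=o(k)$ vertices.

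Let $X$ be the interior of $R$. Then $|A\setminus X|,|B\setminus X|\geq k-r+1$. Closing $R$ with the paths from Lemma~\ref{lem:dense} gives every even length from $2r+2$ to $2k$. Hence $\{4,6,\dots,2k\}\subseteq\cC(H)$.

\medskip\noindent\textbf{Case II: $n<2.1k$ and $J$ is not bipartite.}
By Theorem~\ref{thm:pancyclic}, $\cC(J)$ contains every integer from $3$ to $\max\cC(J)$. So we may assume that $J$ has no cycle longer than $k$.

If $J$ is $2$-connected, then $|J|\leq k$ by Theorem~\ref{thm:Dirac}, and we put $Q=V(J)$. Otherwise, delete at most one vertex to disconnect $J$, and let $Q$ be the vertex set of a smallest component. In both cases,
\[
|Q|\leq1.05k,\qquad\delta(H[Q])\geq(1-o(1))k\qquad\text{and}\qquad|N_H(Q)|=o(k).
\]
By Theorem~\ref{thm:Dirac}, $H[Q]$ is Hamiltonian. Therefore $|Q|\leq k$ and $\{3,\dots,|Q|\}\subseteq\cC(J)$.

Lemma~\ref{lem:cherries}, with $S=K=Q$ and $c=k+1-|Q|=o(k)$, gives $c$ disjoint cherries with leaves in $Q$ and centres outside $Q$. Let $1\leq i\leq c$. Any two vertices of $Q$ have $(1-o(1))k$ common neighbours in $Q$, so we can join $i$ of the cherries into a path $R$ with $o(k)$ vertices, both ends in $Q$, and exactly $i$ vertices outside $Q$. After the interior of $R$ is deleted from $H[Q]$, Theorem~\ref{thm:Dirac} gives a Hamilton path between the ends of $R$. This closes $R$ into a cycle of length $|Q|+i$. Hence $\{3,\dots,k+1\}\subseteq\cC(H)$.
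\end{proof}

\section{Proofs of the main results}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:missing}}

Both bounds hold if $s(G)>\lambda^2$. So assume \eqref{eq:standing}, and take $H$ and $F$ as above. Note that $F$ has average degree at least $k/2$.

Suppose first that $2j\geq\lambda^{30}$. As $2j\notin\cC(H)$ and $j\leq k$, Lemma~\ref{lem:closing} shows that every linkable forest in $F$ has fewer than $2k$ vertices. Both outcomes of Lemma~\ref{lem:exact} contradict the hypotheses on $G$.

Thus $2j<\lambda^{30}$. By Lemma~\ref{lem:longpath}, $F$ has a path with $t\geq\frac12(k/(1600j))^j=k^{(1-o(1))j}$ vertices. By Lemma~\ref{lem:closing},
\begin{equation}\label{eq:shortmissing}
s(G)\geq\frac12\log\frac{t}{\lambda^{30}}-1\geq\left(\frac12-o(1)\right)j\log k .
\end{equation}
This proves \textbf{b)}.

For \textbf{a)}, let $j=2$. If some even integer in $[6,\lambda^{30}]$ is missing from $\cC(G)$, then \textbf{b)} gives $s(G)\geq(\frac32-o(1))\log k$. So assume that none is missing. If $F$ is not bipartite, then Lemma~\ref{lem:closing} supplies the odd lengths in $[\lambda^{30},t]$ too. This doubles the bound in \eqref{eq:shortmissing}, giving $s(G)\geq(2-o(1))\log k$. If $F$ is bipartite, then Lemmas~\ref{lem:C4} and~\ref{lem:closing} show that $\cC(G)$ contains every even integer from $6$ to $(2-o(1))k^2$. Hence
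\[
s(G)\geq\sum_{\ell=3}^{(1-o(1))k^2}\frac1{2\ell}=\log k+\frac\gamma2-\frac34-o(1),
\]
as required.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $2j\notin\cC(G)$ for some $2\leq j\leq k$. If $\{3,\dots,k+1\}\subseteq\cC(G)$, then \eqref{eq:dichotomy} holds. Otherwise, Theorem~\ref{thm:missing} gives, for large $k$,
\[
s(G)\geq\log k+\frac\gamma2-\frac34-o(1)>\log k+\gamma-\frac32+o(1)=\sum_{\ell=3}^{k+1}\frac1\ell,
\]
since $\gamma<3/2$. This proves \eqref{eq:dichotomy}. The last assertion of the theorem follows because $\frac1{\ell+1}>\frac1{2\ell}$ for each $2\leq\ell\leq k$.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
While more than $2k$ vertices remain, delete any vertex of degree at most $k-1$. This preserves the edge condition. If we reach a graph with minimum degree at least $k$, then Theorem~\ref{thm:main} applies. Otherwise, we reach a graph with $2k$ vertices and at least $k^2$ edges. If it is bipartite, it is $K_{k,k}$. If not, it has every cycle length from $3$ to $k+1$, by Theorems~\ref{thm:EG} and~\ref{thm:pancyclic}. Thus \eqref{eq:dichotomy} holds.

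Now suppose that $e(G)\geq k(n-k)$ and $s(G)=\sum_{\ell=2}^k\frac1{2\ell}$. Then $\cC(G)=\{4,6,\dots,2k\}$, so $G$ is bipartite. By Theorem~\ref{thm:main}, $G$ has no subgraph of minimum degree at least $k+1$. We can therefore delete vertices of degree at most $k$, one at a time, until $2k$ vertices remain. At least $k^2$ edges are left, so the remaining graph is $K_{k,k}$, and each deleted vertex had degree exactly $k$.

Restore the vertices in reverse order. Suppose that the current graph is $K_{k,m}$ with $m\geq k$. The next vertex has $k$ neighbours, all in one class. We obtain $K_{k,m+1}$ unless $m>k$ and these neighbours lie in the larger class, and that would create a cycle of length $2k+2$. Hence $G$ is a copy of $K_{k,n-k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Let $\delta(G)\geq k$. If $\cC(K_{k,k})\subseteq\cC(G)$, there is nothing to prove. Otherwise, let $I=\{3,\dots,k+1\}$ and $c=(k+1)f(k+1)$. Theorem~\ref{thm:main} gives $s(G)\geq\sum_{\ell\in I}1/\ell$, and so
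\[
\sum_{\ell\in\cC(G)\setminus I}f(\ell)\geq c\sum_{\ell\in\cC(G)\setminus I}\frac1\ell\geq c\sum_{\ell\in I\setminus\cC(G)}\frac1\ell\geq\sum_{\ell\in I\setminus\cC(G)}f(\ell).
\]
Thus the weight of $\cC(G)$ is at least that of $I=\cC(K_{k+1})$.
\end{proof}

\end{document}
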